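# A short proof of the Glasner–Weiss theorem on generic distal towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Weiss proved that the canonical tower of an ergodic distal system can have any countable height and, above the first level, any prescribed infinite homogeneous fibres, and that generic cocycles achieve this. We give a short, self-contained proof of their theorem, in both its absolute and its relative form. The main step is one application of Fubini's theorem to a cocycle that has been given independent Haar-distributed values on the cells of a small set.

## 1. Introduction

A *system* $(X,\mu,T)$ is an invertible measure-preserving transformation of a standard probability space. Compact groups are assumed metrizable. They and their homogeneous spaces carry the Haar probability measure. Functions on a factor are identified with their lifts.

For a compact group $G$, let $\mathcal C(X,G)$ be the Polish space of measurable maps (*cocycles*) $\phi:X\to G$, with the topology of convergence in measure. For a closed subgroup $H\le G$, the *$G/H$-extension* $X\times_\phi G/H$ is the product space $X\times G/H$ with the transformation
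$$(x,gH)\mapsto (Tx,\phi(x)gH).$$
An extension of $X$ is *compact* if it is isomorphic over $X$ to one of this form.

The *canonical tower* of an ergodic system $X$ over a factor $Y_0$ is defined recursively. The factor $Y_{\alpha+1}$ is the largest compact extension of $Y_\alpha$ inside $X$, and at limit ordinals one takes the inverse limit. The system $X$ is *distal of rank $\eta$ over $Y_0$* if $\eta$ is the least ordinal with $Y_\eta=X$. These notions are due to Furstenberg [F] and Zimmer [Z1, Z2].

**Theorem 1** (Glasner–Weiss [GW, Theorems 0.1 and 0.2]). *Let $\eta$ be a countable ordinal. For each $\alpha<\eta$, let $H_\alpha$ be a closed subgroup of infinite index in a compact group $K_\alpha$. Let $X_0$ be either*

- *(a) the one-point system, in which case we assume that $K_0$ is monothetic and $H_0=\{e\}$; or*
- *(b) any infinite (that is, non-atomic) ergodic system.*

*Then cocycles $\phi_\alpha\in\mathcal C(X_\alpha,K_\alpha)$ can be chosen recursively so that the systems*
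$$X_{\alpha+1}=X_\alpha\times_{\phi_\alpha}K_\alpha/H_\alpha,\qquad X_\alpha=\varprojlim_{\beta<\alpha}X_\beta\quad(\alpha\text{ a limit ordinal})$$
*are ergodic and form the canonical tower of $X_\eta$ over $X_0$. The system $X_\eta$ is distal of rank $\eta$ over $X_0$, and the group extensions $X_\alpha\times_{\phi_\alpha}K_\alpha$ are also ergodic.*

*The choice is generic: $\phi_\alpha$ may be any element of a dense $G_\delta$ subset of $\mathcal C(X_\alpha,K_\alpha)$ that depends only on the earlier choices. The one exception is $\phi_0$ in case (a), which may be any topological generator of $K_0$.*

The exception is unavoidable, since topological generators need not be dense [GW, Remarks 2.1].

### Previous work

Jones and Parry [JP] proved that a generic cocycle into a compact abelian group is ergodic. Beleznay and Foreman [BF] constructed distal systems of every countable rank, with circles as fibres. Arbitrary fibres and genericity are due to Glasner and Weiss, and theirs is the only proof of Theorem 1 that we know of.

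Their proof decomposes a relative square into ergodic components and verifies an essential-value criterion on almost every component. To treat the components simultaneously, it builds and purifies a Rokhlin tower, chooses an element of the full group by a random permutation, and then chooses a random cocycle. Each random choice requires a second-moment estimate. Furstenberg's description of the invariant functions on a relative square then identifies the canonical tower.

### What is new

The contribution of this paper is the proof. We cover the bad cocycles by countably many closed sets, each defined by the correlations of a single function. Each of these sets has empty interior because, after a random perturbation, the expected correlation cancels exactly outside a set of small measure.

The argument applies directly to a non-ergodic relative square. It needs no ergodic decomposition, Rokhlin tower, full group, essential values, second-moment estimate or structure theorem. One proposition gives ergodicity and handles both successor and limit stages. Beyond basic measure theory, we use only the theorems of Baire and Peter–Weyl.

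Two ideas are borrowed. Giving a cocycle independent random values on the cells of a small set comes from [GW, Sections 4 and 6], where values in a finite net are used to produce essential values. Passing from a relative eigenfunction to an invariant function on the relative square is a standard device of Furstenberg–Zimmer theory, and relative squares are used to identify the tower in both [BF] and [GW].

## 2. Relative eigenfunctions

Let $\pi:W\to Z$ be a factor map, with $W$ not necessarily ergodic. A *$Z$-eigenfunction* on $W$ is a bounded measurable map $f:W\to\mathbb C^d$ such that
$$f(Tw)=u(\pi w)f(w)\quad\text{a.e.}$$
for some measurable map $u$ from $Z$ to the unitary group $U(d)$.

**Lemma 2.**

1. *If $f$ is a $Z$-eigenfunction on $W$ and $Y$ is a factor between $W$ and $Z$, then $\mathbb E(f\mid Y)$ is a $Z$-eigenfunction with the same $u$.*
2. *A compact extension of $Z$ is generated by $Z$ together with its $Z$-eigenfunctions.*

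*Proof.* (1) Conditional expectation onto $Y$ commutes with $T$ and with multiplication by bounded functions on $Z$.

(2) Write the extension as $Z\times_\sigma G/H$. If $\rho:G\to U(d)$ is a continuous representation and $v$ is a vector fixed by $H$, then $f(z,gH)=\rho(g)v$ is a $Z$-eigenfunction with $u=\rho\circ\sigma$. By the Peter–Weyl theorem, the coordinates of the maps $gH\mapsto\rho(g)v$ span a dense subspace of $L^2(G/H)$. ∎

## 3. A generic cocycle creates no eigenfunctions

A factor map $\pi:(X,\mu)\to(Z,\nu)$ has *non-atomic fibres* if almost every measure $\mu_z$ in the disintegration $\mu=\int\mu_z\,d\nu(z)$ is non-atomic. We allow $Z$ to be a single point.

**Proposition 3.** *Let $X$ be ergodic, let $\pi:X\to Z$ be a factor map with non-atomic fibres, and let $G$ be a compact group. For all $\phi$ in a dense $G_\delta$ subset of $\mathcal C(X,G)$, every $Z$-eigenfunction on $X\times_\phi G$ is $X$-measurable. For these $\phi$, the system $X\times_\phi G$ is ergodic.*

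*Proof.* Since $\mu$ is non-atomic, we may take $X=[0,1]$ with Lebesgue measure. Let
$$\lambda=\int\mu_z\otimes\mu_z\,d\nu(z).$$
This measure on $X^2$ is $T\times T$-invariant, both its marginals are $\mu$, and $\pi x=\pi y$ for $\lambda$-almost every $(x,y)$. Moreover,
$$\text{for $\lambda$-a.e. }(x,y),\text{ the points }x,\,y,\,Tx,\,Ty,\,T^2x,\,T^2y,\dots\text{ are all distinct.}\tag{1}$$
Indeed, the periodic points of a non-atomic ergodic system form a null set, and a non-atomic $\mu_z$ gives measure zero to the orbit of any point $x$.

Give $\Omega=X^2\times G^2$ the measure $d\lambda\,dg\,dh$. It is preserved by
$$S_\phi(x,y,g,h)=(Tx,Ty,\phi(x)g,\phi(y)h).$$
Let $L^2_0$ be the space of all $F\in L^2(\Omega)$ with $\int F(x,y,g,h)\,dg=0$ almost everywhere. The orthogonal projection $F\mapsto F-\int F\,dg$ onto $L^2_0$ preserves continuity. Hence the unit sphere of $L^2_0$ has a countable dense subset $\mathcal D$ consisting of continuous functions that satisfy $\int F\,dg=0$ everywhere.

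For $F\in\mathcal D$, put
$$B_F=\Big\{\phi\in\mathcal C(X,G):\ \operatorname{Re}\langle F\circ S_\phi^n,F\rangle\ge\tfrac12\ \text{ for all }n\ge1\Big\}.$$
Writing $\phi^{(n)}(x)=\phi(T^{n-1}x)\cdots\phi(Tx)\phi(x)$, we have
$$\langle F\circ S_\phi^n,F\rangle=\int_\Omega F\big(T^nx,T^ny,\phi^{(n)}(x)g,\phi^{(n)}(y)h\big)\,\overline{F(x,y,g,h)}\;d\lambda\,dg\,dh.\tag{2}$$
A sequence that converges in measure has an almost everywhere convergent subsequence. So (2) and dominated convergence show that $B_F$ is closed.

**Step 1: $B_F$ has empty interior.** Fix a cocycle $\phi$ and $0<\delta<1$. We find a cocycle outside $B_F$ that agrees with $\phi$ off $A=[0,\delta)$.

Given integers $n,k\ge 1$, let $P$ be the set of pairs $(x,y)$ such that

- (i) $T^ix\in A$ for some $0\le i<n$, and
- (ii) the $2n$ points $T^ix,\ T^iy$ $(0\le i<n)$ are at mutual distances greater than $1/k$.

By ergodicity, the $\lambda$-measure of the set where (i) fails tends to $0$ as $n\to\infty$. For fixed $n$, by (1), the measure of the set where (ii) fails tends to $0$ as $k\to\infty$. Choose $n$, and then $k$, so that
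$$\lambda(X^2\setminus P)\,\sup|F|^2<\tfrac12 .$$

Cut $A$ into $k$ equal intervals $A_1,\dots,A_k$. For $t=(t_1,\dots,t_k)\in G^k$, let $\psi_t$ be the cocycle equal to $t_j$ on $A_j$ for each $j$, and equal to $\phi$ off $A$.

Fix $(x,y)\in P$ and $g,h\in G$. By (i), one of the points $T^ix$ with $0\le i<n$ lies in some $A_j$. By (ii), none of the other $2n-1$ points lies in this $A_j$. Therefore
$$\psi_t^{(n)}(x)=a\,t_j\,b,$$
where $a$, $b$ and $\psi_t^{(n)}(y)$ do not depend on $t_j$. The map $t_j\mapsto a\,t_j\,b\,g$ preserves Haar measure, and $F$ has mean zero in its third variable. Hence
$$\int_G F\big(T^nx,T^ny,\psi_t^{(n)}(x)g,\psi_t^{(n)}(y)h\big)\,dt_j=0 .$$

Now write (2) for $\psi_t$ and integrate over $t\in G^k$. By Fubini's theorem the pairs in $P$ contribute nothing, so
$$\Big|\int_{G^k}\langle F\circ S_{\psi_t}^n,F\rangle\,dt\Big|\le\lambda(X^2\setminus P)\,\sup|F|^2<\tfrac12 .$$
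Thus $\psi_t\notin B_F$ for some $t$. Since $\phi$ and $\delta$ were arbitrary, this proves Step 1.

By Baire's theorem, the complement of $\bigcup_{F\in\mathcal D}B_F$ is a dense $G_\delta$ set. Fix $\phi$ in this set.

**Step 2: the only $S_\phi$-invariant function in $L^2_0$ is $0$.** Suppose that $F_0\in L^2_0$ is invariant and has norm $1$. Choose $F\in\mathcal D$ with $\|F-F_0\|\le\frac12$. Then, for every $n$,
$$2-2\operatorname{Re}\langle F\circ S_\phi^n,F\rangle=\|F\circ S_\phi^n-F\|^2\le\big(2\|F-F_0\|\big)^2\le1 .$$
So $\phi\in B_F$, a contradiction.

**Step 3: eigenfunctions.** Let $f=(f_1,\dots,f_d)$ be a $Z$-eigenfunction on $X\times_\phi G$. By Lemma 2(1) we may subtract $\mathbb E(f\mid X)$ and assume that $\int f(x,g)\,dg=0$. We must then show that $f=0$. The function
$$F_0(x,y,g,h)=\sum_{i=1}^d f_i(x,g)\overline{f_i(y,h)}$$
lies in $L^2_0$. It is $S_\phi$-invariant, because $S_\phi$ multiplies the vectors $f(x,g)$ and $f(y,h)$ by the same unitary matrix $u(\pi x)=u(\pi y)$. By Step 2,
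$$0=\|F_0\|^2=\sum_{i,j}\int_Z\Big|\iint f_i\,\overline{f_j}\;d\mu_z\,dg\Big|^2d\nu(z).$$
The terms with $i=j$ give $f=0$.

Finally, a bounded invariant function on $X\times_\phi G$ is a $Z$-eigenfunction with $u=1$. It is therefore $X$-measurable, and hence constant. ∎

## 4. Proof of Theorem 1

**Choosing the cocycles.** Each $K_\gamma/H_\gamma$ is non-atomic, since it is infinite and all its points have the same mass. For $\beta<\alpha$, whatever cocycles are used, we have
$$X_\alpha=X_\beta\times\prod_{\beta\le\gamma<\alpha}K_\gamma/H_\gamma$$
as measure spaces. So the factor map $X_\alpha\to X_\beta$ has non-atomic fibres.

In case (a), let $\phi_0$ be any topological generator of $K_0$. In case (b), take $\phi_0$ in the dense $G_\delta$ set that Proposition 3 gives for $G=K_0$ and the map from $X_0$ to a point.

Now let $0<\alpha<\eta$, and suppose that $X_\alpha$ has been constructed and is ergodic. Apply Proposition 3, with $G=K_\alpha$, to each of the countably many maps $X_\alpha\to X_\beta$ with $\beta<\alpha$. The resulting sets intersect in a dense $G_\delta$ set. Let $\phi_\alpha$ be any element of it.

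At every stage $X_\alpha\times_{\phi_\alpha}K_\alpha$ is ergodic, and so is its factor $X_{\alpha+1}$. Inverse limits of ergodic systems are ergodic, so the recursion continues up to $\eta$. Since eigenfunctions on $X_{\alpha+1}$ lift to $X_\alpha\times_{\phi_\alpha}K_\alpha$, our choices ensure that
$$\text{for }\beta<\alpha<\eta,\text{ every $X_\beta$-eigenfunction on $X_{\alpha+1}$ is $X_\alpha$-measurable.}\tag{3}$$

**The tower is canonical.** Fix $\beta<\eta$ and an $X_\beta$-eigenfunction $f$ on $X_\eta$. We show by induction on $\alpha$ that
$$\mathbb E(f\mid X_\alpha)=\mathbb E(f\mid X_{\beta+1})\qquad(\beta+1\le\alpha\le\eta).$$
This is trivial for $\alpha=\beta+1$. For the step from $\alpha$ to $\alpha+1$, the function $\mathbb E(f\mid X_{\alpha+1})$ is an $X_\beta$-eigenfunction by Lemma 2(1), so it equals $\mathbb E(f\mid X_\alpha)$ by (3). At limit ordinals the claim follows from martingale convergence.

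Taking $\alpha=\eta$, we see that $f$ is $X_{\beta+1}$-measurable. By Lemma 2(2), every compact extension of $X_\beta$ inside $X_\eta$ is therefore a factor of $X_{\beta+1}$. Since $X_{\beta+1}$ is itself a compact extension of $X_\beta$, it is the largest one. Thus $(X_\alpha)_{\alpha\le\eta}$ is the canonical tower of $X_\eta$ over $X_0$. Every step is a proper extension, so the rank is exactly $\eta$. ∎

## 5. Complements

The following observations are not needed for Theorem 1.

**5.1. The whole sequence of cocycles is generic.** The measure spaces $X_\alpha$ do not depend on the cocycles, so $\mathcal P=\prod_{\alpha<\eta}\mathcal C(X_\alpha,K_\alpha)$ is a fixed Polish space. (In case (a), fix the generator $\phi_0$ and omit that coordinate.) The sequences allowed in Section 4 form a dense $G_\delta$ subset of $\mathcal P$.

They are dense because, at each stage, $\phi_\alpha$ can be chosen in any prescribed non-empty open set.

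For the $G_\delta$ property, consider any one of the countably many applications of Proposition 3. The objects $\Omega$ and $\mathcal D$ can be fixed independently of the cocycles, and $S=S_{\phi_\alpha}$ is defined for every sequence in $\mathcal P$. Let $F$ be bounded, measurable, and continuous in the group and homogeneous-space coordinates. Passing to almost everywhere convergent subsequences shows that $F\circ S\in L^2(\Omega)$ depends continuously on the sequence of cocycles. Such $F$ are dense and composition with $S$ is an isometry, so the same holds for $F\circ S^n$, for all $F\in L^2(\Omega)$ and $n\ge1$. Hence each of the countably many excluded conditions "$\phi_\alpha\in B_F$" is closed in $\mathcal P$.

**5.2. Finite fibres.** If $\eta$ is a successor ordinal, the proof needs only that the last fibre $K_{\eta-1}/H_{\eta-1}$ has more than one point. All the other fibres must be infinite; compare [GW, Remark 4.2]. Indeed, suppose that $Y$ is a compact extension of $Z$ with fibre $\{1,\dots,q\}$. Then any $Y\times_\phi G/H$ is already a compact extension of $Z$, with the group $G^q\rtimes \mathrm{Sym}(q)$ acting transitively on the fibre $\{1,\dots,q\}\times G/H$. So a finite step in a canonical tower cannot be followed by another proper step.

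**5.3. Other joinings.** Steps 1 and 2 of Proposition 3 use only that $\lambda$ is a self-joining of a non-atomic ergodic system satisfying (1). If $F\in L^2(\Omega)$ is $S_\phi$-invariant, so is $F-\int F\,dg\in L^2_0$. Thus, for generic $\phi$, invariant functions do not depend on $g$. Applying the same argument with the two coordinates exchanged gives the following statement.

*For every self-joining $\lambda$ satisfying (1) and for generic $\phi$, every $S_\phi$-invariant function in $L^2(\Omega)$ depends only on $(x,y)$.*

For example, let $X\to Z$ be a proper relatively weakly mixing extension, so that $\lambda=\int\mu_z\otimes\mu_z\,d\nu$ is ergodic. The diagonal is invariant and does not have full measure, so it is null and the fibres are non-atomic. Hence $S_\phi$ is ergodic for generic $\phi$, which means that $X\times_\phi G\to Z$ is relatively weakly mixing. This recovers [GW, Theorem 6.2], which is proved there by a separate argument.
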